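\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\bD}{\mathbb D}
\newcommand{\bT}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Discrete random Clark measures]{Discrete random Clark measures: maximal Blaschke products and the asymptotics of their zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ be the inner function whose Clark measure at $1$ is $\sum c_n\delta_{\zeta_n}$, where the points $\zeta_n$ are independent and uniform on $\bT$. Bellavita, Chalmoukis and Lamberti proved that $\varphi$ is almost surely a Blaschke product. We show that almost surely all components of the sets $\{|\varphi|<\rho\}$ are relatively compact, so that $\varphi$ is a maximal, and in particular indestructible, Blaschke product. We then obtain an asymptotic formula for the counting function of the solutions of $\varphi=a$, for all $a\in\bD$ at once and for arbitrary weights. It follows that, for every $0<\beta<1$, the zeros satisfy $\sum(1-|\lambda_k|)^\beta<\infty$ if and only if $\sum c_n^\beta<\infty$.
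\end{abstract}

\maketitle

\section{Introduction and main results}

Every probability measure $\mu$ on the unit circle $\bT$ determines an analytic self-map $\varphi$ of the unit disk $\bD$, with $\varphi(0)=0$, through
\begin{equation}\label{phi}
\varphi=\frac{H\mu-1}{H\mu+1},\qquad H\mu(z)=\int_\bT\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta).
\end{equation}
One calls $\mu$ the \textit{Clark measure} of $\varphi$ at $1$. The map $\varphi$ is inner exactly when $\mu$ is singular; see \cite{Sak} for background.

Huang and Saksman \cite{HS} took $\mu$ to be a Gaussian multiplicative chaos. They showed that $\varphi$ is then almost surely a Blaschke product, and found the exponent of convergence of its zeros. Bellavita, Chalmoukis and Lamberti \cite{BCL} introduced the atomic model which is the subject of this paper:
\begin{equation}\label{mu}
\mu=\sum_{n\ge1}c_n\delta_{\zeta_n},\qquad c_1\ge c_2\ge\dots>0,\qquad \sum_{n\geq1} c_n=1,
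\end{equation}
where the $\zeta_n$ are independent and uniformly distributed on $\bT$. Their first main theorem states that $\varphi$ is almost surely a Blaschke product. For its zeros $(\lambda_k)$ they proved that, almost surely and for every $\varepsilon>0$,
\begin{align}
\sum_k(1-|\lambda_k|)^{\alpha+\varepsilon}&<\infty&&\text{if }\sum_n c_n^\alpha<\infty\text{ and }\tfrac12\le\alpha<1,\label{old1}\\
\sum_k(1-|\lambda_k|)^{2-\gamma-\varepsilon}&=\infty&&\text{if }\frac{-\log c_n}{\log n}\to\gamma\ge1.\label{old2}
\end{align}
For $c_n\simeq n^{-\gamma}$ with $\gamma>1$, this places the exponent of convergence between $2-\gamma$ and $\max(1/2,1/\gamma)$. We know of no later improvement of these results.

\medskip
Recall that $\varphi$ is an \textit{indestructible} Blaschke product if
\[
\varphi_a=\frac{\varphi-a}{1-\overline a\varphi}
\]
is a Blaschke product for every $a\in\bD$. Frostman's theorem gives this only outside a set of capacity zero, and an almost sure statement for each fixed $a$ does not remove the exceptional set. The map $\varphi$ is \textit{maximal} if
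\begin{equation}\label{max}
\frac{|f'|}{1-|f|^2}\le\frac{|\varphi'|}{1-|\varphi|^2}\quad\text{in }\bD
\end{equation}
for every analytic $f:\bD\to\bD$ such that $f'/\varphi'$ is analytic. Maximal functions go back to Heins \cite{Hei}. They are determined by their critical points up to an automorphism of $\bD$, and they are indestructible Blaschke products \cite{Kra,KR}.

Our first result strengthens the Blaschke property, with no assumption on the weights.

\begin{thm}\label{THM1}
Let $\varphi$ be defined by \eqref{phi} and \eqref{mu}. Almost surely, the following hold.
\begin{enumerate}
\item $\limsup_{r\to1}|\varphi(r\xi)|=1$ for every $\xi\in\bT$.
\item For every $0<\rho<1$, each component of $\{|\varphi|<\rho\}$ has compact closure in $\bD$.
\item $\varphi$ is an indestructible and maximal Blaschke product.
\end{enumerate}
\end{thm}

The upper limit in (i) cannot be replaced by a limit; see Remark \ref{rem:sharp}.

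\medskip
We next make the Blaschke property quantitative. Let $\Lambda_a$ be the set of solutions of $\varphi=a$, repeated according to multiplicity. For $h>0$ and $p\ge1$ put
\begin{gather*}
N_a(h)=\#\{\lambda\in\Lambda_a:1-|\lambda|\ge h\},\\
\nu(h)=\#\{n:c_n\ge h\},\qquad V_p(h)=\sum_n\min(1,c_n/h)^p .
\end{gather*}
Let $Y$ be a standard Cauchy random variable, and set
\begin{equation}\label{X}
w=\frac{1+a}{1-a},\qquad X(w,y)=\frac{2\Re w}{|w-iy|^2},\qquad X_a=X(w,Y).
\end{equation}

\begin{thm}\label{THM2}
Almost surely, for every $p\geq1$ and uniformly for $a$ in compact subsets of $\bD$,
\[
N_a(h)=\sum_{n\ge1}\bP(c_nX_a\ge h)+o\big(V_p(h)\big),\qquad h\to0 .
\]
\end{thm}

For the zeros of $\varphi$ we have $X_0=2/(1+Y^2)$, and the main term is
\[
\frac2\pi\sum_{c_n\ge h/2}\arccos\sqrt{\frac{h}{2c_n}} .
\]

An inner function $f$ is a Blaschke product precisely when the means of $\log(1/|f|)$ over circles tend to zero. The first corollary gives the exact rate for $\varphi_a$, and replaces \eqref{old1} and \eqref{old2} by a necessary and sufficient condition.

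\begin{cor}\label{COR1}
Almost surely, the following hold for every $a\in\bD$.
\begin{enumerate}
\item As $r\to1$,
\[
\int_\bT\log\frac1{|\varphi_a(r\zeta)|}\,dm(\zeta)\sim\sum_n\bE\min(c_nX_a,1-r)\simeq\sum_n\min(c_n,1-r).
\]
\item For every continuous, nondecreasing, concave function $\psi$ on $[0,1]$ with $\psi(0)=0$,
\[
\sum_{\lambda\in\Lambda_a}\psi(1-|\lambda|)<\infty\quad\iff\quad\sum_n\psi(c_n)<\infty .
\]
In particular this holds for $\psi(t)=t^\beta$ and every $0<\beta<1$.
\end{enumerate}
\end{cor}

Under a mild regularity assumption the error in Theorem \ref{THM2} is smaller than the main term itself. We do not claim this for arbitrary weights.

\begin{cor}\label{COR2}
Almost surely, the following hold for every $a\in\bD$.
\begin{enumerate}
\item If $\nu(h/2)\lesssim\nu(h)$ for small $h$, then $N_a(h)\sim\sum_n\bP(c_nX_a\ge h)\simeq\nu(h)$.
\item Suppose that $c_n=n^{-\gamma}L(n)$ with $\gamma\ge1$ and $L$ slowly varying. If $\Lambda_a=(\lambda_k)_{k\geq1}$ is ordered by increasing modulus, then
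\[
\lim_{k\to\infty}\frac{1-|\lambda_k|}{c_k}=\big(\bE X_a^{1/\gamma}\big)^\gamma .
\]
For $a=0$ the limit is $2\,\pi^{-\gamma/2}\,\Gamma(\frac1\gamma+\frac12)^\gamma\,\Gamma(\frac1\gamma+1)^{-\gamma}$.
\end{enumerate}
\end{cor}

For example, the zeros satisfy $1-|\lambda_k|\sim 8c_k/\pi^2$ when $\gamma=2$, and $1-|\lambda_k|\sim c_k$ when $\gamma=1$. Randomness is essential: the function $\exp\frac{z+1}{z-1}$ has an atomic Clark measure with masses $\simeq n^{-2}$, and it has no zeros.

\begin{rem}
Multiplying $\mu$ by a positive constant composes $\varphi$ with an automorphism of $\bD$. Hence Theorem \ref{THM1} and Corollary \ref{COR1}(ii) hold for any finite total mass. By conditioning, they also hold for random weights that are independent of the positions, such as the Bernoulli weights considered in \cite{BCL}.
\end{rem}

The proof of Theorem \ref{THM2} pairs most atoms with a nearby point of $\Lambda_a$. This is modelled on the pairing of zeros and critical points of random polynomials \cite{Han,KS,OW}. The unpaired points are controlled by a doubly stochastic matrix, reminiscent of those used for critical points of polynomials in \cite{Mal,Per}.

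\medskip
Theorem \ref{THM1} is proved in Section \ref{s2}, Theorem \ref{THM2} in Section \ref{s3}, and the corollaries in Section \ref{s4}.

\subsection{Notation}
We write $H=H\mu$, and denote by $m$ the normalized Lebesgue measure on $\bT$. We put
\[
K(z,\zeta)=\frac{\zeta+z}{\zeta-z},\qquad P(z,\zeta)=\Re K(z,\zeta)=\frac{1-|z|^2}{|\zeta-z|^2}.
\]
The numbers $a$ and $w$ are always related by \eqref{X}, so that $\Lambda_a$ is the set of solutions of $H=w$. The relation $f\lesssim g$ means $f\le Cg$ for a constant $C$, while $f\simeq g$ means $f\lesssim g\lesssim f$, and $f\sim g$ means $f/g\to1$.

\section{Proof of Theorem \ref{THM1}}\label{s2}

If $|\varphi|$ stays away from $1$ along a radius, then $\mu$ is comparable to $m$ at all small scales around its endpoint. We show that this is too unlikely to happen at any point. Call a Borel set $A\subset\bT$ with $m(A)>0$ \textit{$\delta$-balanced} if
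\[
\delta\,m(A)\le\mu(A)\le\delta^{-1}m(A).
\]
Let $I(\xi,s)$ be the arc with centre $\xi$ and $m(I(\xi,s))=s$.

\begin{lem}\label{balanced}
If $\limsup_{r\to1}|\varphi(r\xi)|<1$, then there is $\delta\in(0,1)$ such that $I(\xi,s)$ is $\delta$-balanced for all small $s$.
\end{lem}

\begin{proof}
There is $B\geq1$ such that $B^{-1}\le\Re H(r\xi)\le B$ for all $r$. For $0<s\le1/2$ and $|\vartheta|\le\pi$ we have
\[
P((1-s)\xi,\xi e^{i\vartheta})\simeq\frac{s}{s^2+\vartheta^2}.
\]
This gives $\mu(I(\xi,s))\lesssim Bs$. It also gives $P((1-\kappa s)\xi,\zeta)\le C\kappa P((1-s)\xi,\zeta)$ for $0<\kappa<1$ and $\zeta\notin I(\xi,s)$, with an absolute constant $C\geq1$. Therefore
\[
\frac1B\le\Re H((1-\kappa s)\xi)\le\frac{2}{\kappa s}\,\mu(I(\xi,s))+C\kappa B .
\]
The choice $\kappa=1/(2CB^2)$ yields the lower bound.
\end{proof}

\begin{lem}\label{product}
Let $T(s)=\sum_{c_n\le s}c_n$. If $A_1,\dots,A_N$ are disjoint Borel sets of positive measure, then
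\[
\bP(\text{every $A_j$ is $\delta$-balanced})\le\prod_{j=1}^N\frac{T(m(A_j)/\delta)}{\delta}.
\]
\end{lem}

\begin{proof}
Put $Z_j=\sum_{c_n\le m(A_j)/\delta}c_n\one_{A_j}(\zeta_n)$. If $A_j$ is $\delta$-balanced, it contains no atom heavier than $m(A_j)/\delta$, so $Z_j=\mu(A_j)\ge\delta m(A_j)$. Expand the product $\prod_jZ_j$. Terms with a repeated index $n$ vanish, because the sets are disjoint. By independence,
\[
\bE\prod_jZ_j\le\prod_jm(A_j)\,T(m(A_j)/\delta).
\]
Markov's inequality finishes the proof.
\end{proof}

The passage from (i) to (ii) is deterministic and known; see Berman \cite{Ber} and \cite[Section 3]{CM}. We include the argument, which is of Lindel\"of type.

\begin{lem}\label{lindelof}
Let $f:\bD\to\bD$ be analytic and let $U$ be a component of $\{|f|<\rho\}$, where $0<\rho<1$. If $\xi\in\overline U\cap\bT$, then $\limsup_{r\to1}|f(r\xi)|\le\sqrt\rho$.
\end{lem}

\begin{proof}
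Transfer $f$ to the upper half-plane, so that $\xi$ becomes $0$ and the radius becomes a segment of the imaginary axis. Fix $z_0\in U$, let $0<\varepsilon<R=|z_0|$, and put $\Omega=\{\varepsilon<|z|<R,\ \Im z>0\}$. The harmonic measure $\omega$ of the two semicircles in $\Omega$ satisfies $\omega(iy)\lesssim\varepsilon/y+y/R$.

The set $U$ contains a crosscut of $\Omega$ joining the semicircles. It divides $\Omega$ into two domains, each adjacent to only one real half-axis. On the domain adjacent to the positive half-axis, the maximum principle gives
\[
\log|f(z)|\le\Big(\frac{\arg z}{\pi}-\omega(z)\Big)\log\rho .
\]
On the other domain the same holds with $\pi-\arg z$ in place of $\arg z$. Thus $\log|f(iy)|\le(\frac12-\omega(iy))\log\rho$ for $\varepsilon<y<R$. Let $\varepsilon\to0$ and then $y\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM1}]
Fix $\delta\in(0,1)$, an integer $b\ge8/\delta^2$ and an integer $j_0\ge1$. Put $s_j=b^{-j}$. Suppose that for some $\xi\in\bT$ the arcs $I(\xi,s)$ are $\delta$-balanced for all $s\le2s_{j_0}$. Given $N>j_0$, let $\xi'$ be a $2b^N$-th root of unity nearest to $\xi$. Then
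\[
I(\xi,s_j/2)\subset I(\xi',s_j)\subset I(\xi,2s_j),\qquad j_0\le j\le N .
\]
The sets $A_j=I(\xi',s_j)\setminus I(\xi',s_{j+1})$, $j_0\le j<N$, are disjoint. They satisfy $s_j/2\le m(A_j)\le s_j$ and
\[
\frac{\delta s_j}{4}\le\frac{\delta s_j}2-\frac{2s_j}{b\delta}\le\mu(A_j)\le\frac{2s_j}\delta ,
\]
so they are $\delta/4$-balanced. By Lemma \ref{product} and a union bound over $\xi'$, such a point $\xi$ exists with probability at most
\[
2b^N\prod_{j=j_0}^{N-1}\frac4\delta\,T\Big(\frac{4b^{-j}}\delta\Big).
\]
This tends to $0$ as $N\to\infty$, since $T(s)\to0$ as $s\to0$. Taking a countable union over $\delta$ and $j_0$ and applying Lemma \ref{balanced}, we obtain (i). Lemma \ref{lindelof} then gives (ii).

An inner function with a nontrivial singular factor has radial limit $0$ at some point \cite[Theorem II.6.2]{Gar}. By (i), no $\varphi_a$ has such a limit. Hence $\varphi$ is an indestructible Blaschke product.

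Maximality follows from (ii) by the comparison argument of Ahlfors and Heins \cite{Hei}. Let $f$ be as in \eqref{max}, let $U$ be a component of $\{|\varphi|<\rho\}$, and put
\[
v=\log\Big|\frac{f'}{\varphi'}\Big|+\log\frac{\rho^2-|\varphi|^2}{\rho(1-|f|^2)}\quad\text{on }U.
\]
By (ii), $e^v$ is continuous on $\overline U$ and vanishes on $\partial U$. On the open set $\{v>0\}$,
\[
\Delta v=\frac{4|f'|^2}{(1-|f|^2)^2}-\frac{4\rho^2|\varphi'|^2}{(\rho^2-|\varphi|^2)^2}\ge0 .
\]
By the maximum principle this set is empty. Letting $\rho\to1$ gives \eqref{max}.
\end{proof}

\begin{rem}\label{rem:sharp}
Almost surely the atoms are dense, and $\varphi$ has radial limit $1$ at each of them. So the Blaschke product $\varphi$ extends analytically across no arc, and its zeros accumulate at every point of $\bT$. For each $k$, the set of $\xi$ such that $|\varphi(r\xi)|<1/k$ for some $r>1-1/k$ is therefore open and dense. Thus $\liminf_{r\to1}|\varphi(r\xi)|=0$ on a dense $G_\delta$ set.
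\end{rem}

\section{Proof of Theorem \ref{THM2}}\label{s3}

Since $V_p$ decreases with $p$, it suffices to treat a fixed integer $p\ge2$ and $w$ in a fixed compact subset $W$ of the right half-plane. Constants may depend on $p$ and $W$. The function $V_p(h)$ increases to $\infty$ as $h\downarrow0$, and its definition gives
\begin{equation}\label{Vfacts}
hV_p(h)\le1,\qquad\nu(\eta h)\le\eta^{-p}V_p(h)\quad(0<\eta\le1),\qquad\int_0^hV_2(t)\,dt\le2\sum_n\min(c_n,h).
\end{equation}

For $\lambda\in\Lambda_a$, the share of the $n$-th atom in $\Re H(\lambda)$ is
\[
q(\lambda,n)=\frac{c_nP(\lambda,\zeta_n)}{\Re w}.
\]
The following deterministic lemma is a form of Julia's lemma. For Blaschke products its second relation is an equality, by Frostman's formula for the angular derivative, but we only need the inequality.

\begin{lem}\label{matrix}
For every $a\in\bD$,
\[
\sum_nq(\lambda,n)=1\quad(\lambda\in\Lambda_a),\qquad\qquad\sum_{\lambda\in\Lambda_a}q(\lambda,n)\le1\quad(n\ge1).
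\]
\end{lem}

\begin{proof}
The first relation says that $\Re H(\lambda)=\Re w$. For the second, let $B$ be the Blaschke product of a finite part $\Lambda'$ of $\Lambda_a$. Since $|\varphi_a|\le|B|$,
\[
1-|B|^2\le1-|\varphi_a|^2=\frac{4\Re w\,\Re H}{|H+\overline w|^2}\le\frac{4\Re w}{\Re H}.
\]
Moreover $\Re H(r\zeta_n)\ge c_n(1+r)/(1-r)$. Hence
\[
\sum_{\lambda\in\Lambda'}P(\lambda,\zeta_n)=\lim_{r\to1}\frac{1-|B(r\zeta_n)|^2}{1-r^2}\le\frac{\Re w}{c_n}.\qedhere
\]
\end{proof}

We now describe the field that the other atoms create near $\zeta_n$. Let $\sigma_n=c_1+\dots+c_n$ and $H_n=\sum_{j\le n}c_jK(\cdot,\zeta_j)$. Put $Y_1=0$, and define real random variables $Y_n$ by
\[
iY_n=\frac{H_{n-1}(\zeta_n)}{\sigma_{n-1}},\qquad n\ge2 .
\]
We can write $H_{n-1}/\sigma_{n-1}=(1+B)/(1-B)$, where $B$ is a finite Blaschke product with $B(0)=0$. By L\"owner's lemma, $B$ preserves $m$. So, conditionally on $\zeta_1,\dots,\zeta_{n-1}$, the variable $Y_n$ is standard Cauchy. This is the classical identity of Boole; see \cite{NN} for a recent account. Since $Y_n$ depends only on $\zeta_1,\dots,\zeta_n$, it follows that \textit{the variables $Y_n$, $n\ge2$, are independent and standard Cauchy}.

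\begin{lem}\label{field}
Let $r_n=(1-c_n)/(1+c_n)$ and
\[
E_n=\Big|\sum_{j\ne n}c_jK(r_n\zeta_n,\zeta_j)-iY_n\Big| .
\]
Almost surely, for every $\varepsilon>0$ the set $\{n:E_n>\varepsilon\}$ has density zero.
\end{lem}

\begin{proof}
For a finite positive measure $\tau$, $t>0$ and $r<1$, we have Kolmogorov's inequality
\begin{equation}\label{weak}
m\{\zeta:|H\tau(r\zeta)|>t\}\le2\|\tau\|/t .
\end{equation}
Indeed, the positive harmonic function $\Re\frac{H\tau}{H\tau+t}$ is at most $\|\tau\|/t$ at the origin, and at least $1/2$ wherever $|H\tau|\geq t$. By Fatou's lemma, \eqref{weak} also holds for $r=1$.

Fix $\varepsilon>0$ and consider the events
\[
A_n'=\{|H_{n-1}(r_n\zeta_n)-iY_n|>\varepsilon\},\qquad A_n''=\{|(H-H_n)(r_n\zeta_n)|>\varepsilon\}.
\]
Set $p_n'=\bP(A_n'\mid\zeta_j,\ j<n)$ and $p_n''=\bP(A_n''\mid\zeta_j,\ j>n)$. By \eqref{weak}, $p_n''\le2(1-\sigma_n)/\varepsilon\to0$. For fixed $k$ and $n>k$, write
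\begin{align*}
H_{n-1}(r_n\zeta_n)-iY_n={}&\big[H_k(r_n\zeta_n)-H_k(\zeta_n)\big]-i(1-\sigma_{n-1})Y_n\\
&+(H_{n-1}-H_k)(r_n\zeta_n)-(H_{n-1}-H_k)(\zeta_n).
\end{align*}
Condition on $\zeta_1,\dots,\zeta_{n-1}$. Each of the two terms on the first line exceeds $\varepsilon/4$ in modulus with probability tending to $0$. For the first term this holds because $H_k$ is continuous on $\overline\bD$ away from $k$ points. By \eqref{weak}, each term on the second line does so with probability at most $8(1-\sigma_k)/\varepsilon$. As $k$ is arbitrary, $p_n'\to0$ almost surely.

The variables $\one_{A_n'}-p_n'$ are martingale differences, and the variables $\one_{A_n''}-p_n''$ are reverse martingale differences. Each sequence is thus bounded, centred and uncorrelated. By Rajchman's strong law \cite[Theorem 5.1.2]{Chu}, its Ces\`aro means tend to $0$ almost surely. Hence the set of $n$ for which $A_n'$ or $A_n''$ occurs has density zero. Outside this set $E_n\le2\varepsilon$.
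\end{proof}

The next lemma produces the pairing.

\begin{lem}\label{pairing}
Almost surely, for every $0<\varepsilon<1/4$ there is a set $G$ of indices, whose complement has upper density at most $\varepsilon$, with the following property. For all $w\in W$ and $n\in G$ there is a point $z_n\in\Lambda_a$ such that
\[
q(z_n,n)\ge1-\varepsilon,\qquad\frac1{1+\varepsilon}\le\frac{1-|z_n|}{c_nX(w,Y_n)}\le1+\varepsilon .
\]
For each $w$, the points $z_n$ are distinct and are simple solutions of $\varphi=a$.
\end{lem}

\begin{proof}
Use the coordinate $u=c_nK(z,\zeta_n)$, which ranges over the right half-plane. Then
\[
z=\zeta_n\frac{u-c_n}{u+c_n},\qquad1-|z|^2=\frac{4c_n\Re u}{|u+c_n|^2},\qquad H(z)=u+iY_n+g_n(u),
\]
where $\Re g_n>0$ and $|g_n(1)|=E_n$. By the Herglotz representation, for every compact subset $\Omega$ of the half-plane we have $|g_n|\le C_\Omega E_n$ on $\Omega$.

Let $0<t\le\varepsilon$. For $w\in W$ and $|Y_n|\le1/\varepsilon$, the disks
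\[
\Delta=\{u:|u-(w-iY_n)|\le t\Re w\}
\]
all lie in one compact set $\Omega$. Let $G$ consist of the large $n$ for which $|Y_n|\le1/\varepsilon$ and $C_\Omega E_n<t\min_W\Re w$. By Lemma \ref{field} and the strong law of large numbers, its complement has upper density at most $\bP(|Y|>1/\varepsilon)\le\varepsilon$.

For $n\in G$, Rouch\'e's theorem gives a solution $u_n\in\Delta$ of $u+iY_n+g_n(u)=w$. The corresponding point $z_n$ satisfies $q(z_n,n)=\Re u_n/\Re w\ge1-t$ and
\[
1-|z_n|=\frac{4c_n\Re u_n}{(1+|z_n|)\,|u_n+c_n|^2}=c_nX(w,Y_n)\big(1+O(t)+o(1)\big)
\]
as $n\to\infty$, uniformly in $w$. It remains to choose $t$ small and to discard finitely many $n$. The last assertion follows from Lemma \ref{matrix}, because $q(z_n,n)>1/2$.
\end{proof}

To count the paired points we need a uniform law of large numbers.

\begin{lem}\label{GC}
Almost surely, uniformly over all sequences of intervals $B_1\supset B_2\supset\cdots$,
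\[
\sum_{n\le M}\big(\one_{B_n}(Y_n)-\bP(Y\in B_n)\big)=o(M),\qquad M\to\infty .
\]
\end{lem}

\begin{proof}
By the Glivenko--Cantelli theorem, almost surely
\[
D_M:=\max_{M'\le M}\ \sup_{B\text{ interval}}\Big|\sum_{n\le M'}\big(\one_B(Y_n)-\bP(Y\in B)\big)\Big|=o(M).
\]
Fix an integer $J$, and split $\{1,\dots,M\}$ into at most $J+1$ consecutive blocks according to the value of $\lfloor J\,\bP(Y\in B_n)\rfloor$. Within a block, $B_n$ lies between the last and the first interval of the block, and the probabilities of these two differ by less than $1/J$. So the sum in the statement has modulus at most $M/J+2(J+1)D_M$.
\end{proof}

Call a point $\lambda\in\Lambda_a$ \textit{$\eta$-diffuse} if
\[
\sum_{n:\ c_n<\eta(1-|\lambda|)}q(\lambda,n)\ge\frac12 .
\]
We show that such points are rare, for all $a$ at once. We use Bennett's inequality \cite{Ben} in the following form. If $Z$ is a sum of independent random variables with values in $[0,b]$, whose second moments add up to at most $v$, then
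\begin{equation}\label{bennett}
\bP(Z-\bE Z\ge t)\le\Big(\frac{ev}{bt}\Big)^{t/b},\qquad t>0 .
\end{equation}

\begin{lem}\label{diffuse}
There is $\eta=\eta(W,p)\in(0,1]$ such that, almost surely, the number of $\eta$-diffuse points $\lambda\in\Lambda_a$ with $1-|\lambda|\ge h$ is $o(V_p(h))$, uniformly for $w\in W$.
\end{lem}

\begin{proof}
For $k\ge1$ and $\ell=2^{-k}$, divide the annulus $\{\ell/2<1-|z|\le\ell\}$ into $2^k$ congruent boxes. For such a box $Q$, pick $z_Q\in Q$ with $1-|z_Q|=\ell$, and put
\[
U_n=c_nP(z_Q,\zeta_n)\le2c_n/\ell .
\]
These variables are independent. By Harnack's inequality there is $A=A(W)\ge1$ such that
\[
A^{-1}q(\lambda,n)\le U_n\le A\,q(\lambda,n)\qquad(w\in W,\ \lambda\in\Lambda_a\cap Q).
\]
Consider the decreasing sequence of events
\[
\mathcal E_j=\Big\{\sum_nU_n\one_{\{U_n\le A/j\}}\ge\frac1{2A}\Big\},\qquad j\ge1,
\]
which do not depend on $a$. Fix an integer $j_0\ge32A^2(p-1)$, and let $\eta=A/(2j_0)$.

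Suppose that $Q$ contains $j\geq1$ points of $\Lambda_a$. Lemma \ref{matrix} gives $U_n\le A/j$ for every $n$, and $\sum_nU_n\ge1/A$. So $\mathcal E_j$ occurs. Suppose next that $Q$ contains an $\eta$-diffuse point. The indices with $c_n<\eta\ell$ have $U_n\le A/j_0$, and the sum of these $U_n$ is at least $1/(2A)$. So $\mathcal E_{j_0}$ occurs. Consequently, for every $w\in W$, the number of $\eta$-diffuse points in $Q$ is at most
\[
T_Q=\sum_{j\ge1}\one_{\mathcal E_{\max(j,j_0)}} .
\]

We now estimate $\bE T_Q$. We have $\bE U_n=c_n$ and $\bE U_n^2\le2c_n^2/\ell$. The bound $P(z_Q,\zeta)\lesssim\ell/\vartheta^2$, where $\vartheta$ is the angle between $z_Q$ and $\zeta$, gives $\bE\min(U_n,1)\lesssim\sqrt{c_n\ell}$. By dominated convergence,
\[
\alpha_k:=\sum_n\bE\min(U_n,1)\longrightarrow0\qquad(k\to\infty).
\]
Put $\theta_k=\ell V_p(\ell)\le1$. By the Cauchy--Schwarz inequality and \eqref{Vfacts},
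\[
v_k:=\sum_n\bE\big[\min(U_n,1)^2\big]\lesssim\sum_{c_n<\ell}\frac{c_n^2}\ell+\sum_{c_n\ge\ell}\sqrt{c_n\ell}\lesssim\sqrt{\ell V_2(\ell)}\le\theta_k^{1/(2p-2)} .
\]
The last step is H\"older's inequality for the weights $\min(c_n,\ell)$, whose sum is at most $1$.

Let $j\ge j_0$, and let $k$ be so large that $\alpha_k\le1/(4A)$. Apply \eqref{bennett} with $b=A/j\le1$, $t=1/(4A)$ and $v=\min(b\alpha_k,v_k)$ to obtain
\[
\bP(\mathcal E_j)\le\big(4eA\min(\alpha_k,jv_k)\big)^{j/(4A^2)} .
\]
Hence there is $k_0$ such that, for $k\ge k_0$, we have $\bP(\mathcal E_j)\le4^{-j}$ for all $j\ge j_0$, and also $\bP(\mathcal E_{j_0})\lesssim\theta_k^4$. As the events decrease, the geometric mean of the two bounds gives $\bP(\mathcal E_{\max(j,j_0)})\lesssim2^{-j}\theta_k^2$. Thus $\bE T_Q\lesssim\theta_k^2$.

Let $T_k$ be the sum of $T_Q$ over the boxes of the $k$-th annulus. Then $\bE T_k\lesssim2^k\theta_k^2=\theta_kV_p(2^{-k})$. By \eqref{Vfacts},
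\[
\bE\sum_{k\ge k_0}\frac{T_k}{V_p(2^{-k})}\lesssim\sum_{k\geq1}2^{-k}V_2(2^{-k})\lesssim\int_0^1V_2(t)\,dt<\infty .
\]
Kronecker's lemma now shows that $\sum_{k=k_0}^{N}T_k=o(V_p(2^{-N}))$ almost surely. We apply this with $2^{-N-1}<h\le2^{-N}$, noting that $V_p(2^{-N})\le V_p(h)$.

Finally, Lemma \ref{matrix} with $n=1$ gives $\sum_{\Lambda_a}(1-|\lambda|)\le2\Re w/c_1$. So the number of points with $1-|\lambda|>2^{-k_0}$ is bounded uniformly for $w\in W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM2}]
Take $\eta$ from Lemma \ref{diffuse}. Decreasing $\eta$ only removes diffuse points, so we may assume $\eta\le\frac14\min_W\Re w$. Put $M=\nu(\eta h)$. Since $X(w,y)\le2/\Re w$, we have $c_nX(w,y)<h/2$ for all $n>M$ and all $y$. In particular, the main term in the theorem equals
\[
\Sigma=\sum_{n\le M}\bP(c_nX_a\ge h).
\]
Fix $0<\varepsilon<1/4$, and take $G$ and $z_n$ from Lemma \ref{pairing}. For small $h$, at most $2\varepsilon M$ indices $n\le M$ lie outside $G$. We divide the points $\lambda\in\Lambda_a$ with $1-|\lambda|\ge h$ into three classes. All estimates are uniform for $w\in W$.

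\smallskip
\textit{Paired points.} Let $N^*$ be the number of $n\in G$ with $1-|z_n|\ge h$. By Lemma \ref{pairing},
\begin{align*}
N^*&\le\#\{n\le M:c_nX(w,Y_n)\ge h/(1+\varepsilon)\},\\
N^*&\ge\#\{n\le M:c_nX(w,Y_n)\ge(1+\varepsilon)h\}-2\varepsilon M .
\end{align*}
For each $t>0$, the sets $\{y:c_nX(w,y)\ge t\}$ are intervals that decrease with $n$, so Lemma \ref{GC} applies to both counts. The function
\[
(w,t)\longmapsto\bP(X_a\ge t)=\bP\big((Y-\Im w)^2\le2\Re w/t-(\Re w)^2\big)
\]
extends continuously to $W\times[0,\infty]$. Therefore
\[
\omega(\varepsilon):=\sup_{w\in W,\ t>0}\bP\Big(\frac t{1+\varepsilon}\le X_a\le(1+\varepsilon)t\Big)\longrightarrow0\qquad(\varepsilon\to0).
\]
We conclude that $|N^*-\Sigma|\le(\omega(\varepsilon)+3\varepsilon)M$ for small $h$.

\smallskip
\textit{Unpaired points that are $\eta$-diffuse.} By Lemma \ref{diffuse}, there are $o(V_p(h))$ of them.

\smallskip
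\textit{The remaining points.} Let $R$ be the set of these points. Each $\lambda\in R$ satisfies $\sum_{n\le M}q(\lambda,n)>1/2$, because it is not diffuse and $1-|\lambda|\geq h$. By Lemma \ref{matrix}, $\sum_{\lambda\in R}q(\lambda,n)\le1$ for every $n$. For $n\in G$ this sum is at most $\varepsilon$, since $z_n\notin R$ and $q(z_n,n)\geq1-\varepsilon$. Hence
\[
\#R\le2\sum_{n\le M}\sum_{\lambda\in R}q(\lambda,n)\le2(\varepsilon M+2\varepsilon M)=6\varepsilon M .
\]

Adding the three contributions and using \eqref{Vfacts}, we find that almost surely
\[
\limsup_{h\to0}\ \sup_{w\in W}\frac{|N_a(h)-\Sigma|}{V_p(h)}\le(\omega(\varepsilon)+9\varepsilon)\,\eta^{-p}.
\]
Since $\eta$ does not depend on $\varepsilon$, letting $\varepsilon\to0$ proves the theorem.
\end{proof}

\section{Proof of Corollaries \ref{COR1} and \ref{COR2}}\label{s4}

Fix a realization for which Theorems \ref{THM1} and \ref{THM2} hold, and fix $a\in\bD$. Constants may now depend on both.

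\begin{proof}[Proof of Corollary \ref{COR1}]
Let $S(h)=\sum_n\min(c_n,h)$. Integrate the formula of Theorem \ref{THM2}, with $p=2$, over $(0,h)$. By \eqref{Vfacts},
\begin{equation}\label{integrated}
\sum_{\lambda\in\Lambda_a}\min(1-|\lambda|,h)=\int_0^hN_a(t)\,dt=\sum_n\bE\min(c_nX_a,h)+o(S(h)).
\end{equation}
Since $X_a$ is positive and bounded, $\bE\min(c_nX_a,h)\simeq\min(c_n,h)$. So the error term is negligible.

By Theorem \ref{THM1}, $\varphi_a$ is a Blaschke product, and Jensen's formula gives
\[
\int_\bT\log\frac1{|\varphi_a(r\zeta)|}\,dm(\zeta)=\sum_{\lambda\in\Lambda_a}\min\Big(\log\frac1{|\lambda|},\log\frac1r\Big).
\]
The ratio of each term to $\min(1-|\lambda|,1-r)$ lies between $1$ and $\log(1/r)/(1-r)$, which tends to $1$. Together with \eqref{integrated}, this proves (i).

By \eqref{integrated}, $\sum_{\Lambda_a}\min(1-|\lambda|,h)\simeq S(h)$ for small $h$. This extends to all $0<h\le1$, since both sides are positive, finite and nondecreasing. Every $\psi$ as in (ii) can be written as
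\[
\psi(t)=\int_{(0,1]}\min(t,h)\,d\tau(h)
\]
for a positive measure $\tau$. Integrating the last comparison against $\tau$ proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR2}]
The main term in Theorem \ref{THM2} equals $\bE\,\nu(h/X_a)$. Suppose that $\nu(h/2)\le D\nu(h)$ for small $h$, and choose $p$ with $2^p>D$. Then
\[
V_p(h)\le\nu(h)+\sum_{j\ge0}2^{-jp}\,\nu(2^{-j-1}h)\lesssim\nu(h).
\]
As $X_a$ is positive and bounded, the same doubling condition gives $\bE\,\nu(h/X_a)\simeq\nu(h)$. This proves (i).

Under the hypothesis of (ii), standard properties of regular variation \cite[Section 1.5]{BGT} give $\nu(h/x)/\nu(h)\to x^{1/\gamma}$ for every $x>0$, and $\nu(c_k)\sim k$. Put $\kappa=(\bE X_a^{1/\gamma})^\gamma$. By (i) and dominated convergence, $N_a(h)\sim\kappa^{1/\gamma}\nu(h)$. Hence, for each $t>0$,
\[
N_a(tc_k)\sim(\kappa/t)^{1/\gamma}\,k .
\]
For large $k$ it follows that $1-|\lambda_k|<tc_k$ if $t>\kappa$, and $1-|\lambda_k|\ge tc_k$ if $t<\kappa$.

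Finally, $X_0$ has the law of $2\cos^2\vartheta$ with $\vartheta$ uniform. Therefore
\[
\bE X_0^s=\frac{2^s\,\Gamma(s+\frac12)}{\sqrt\pi\,\Gamma(s+1)},
\]
and $s=1/\gamma$ gives the stated constant.
\end{proof}

\end{document}
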